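\documentclass[reqno,12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\DeclareMathOperator{\Div}{div}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title[A short proof of partial regularity]{A short proof of partial
regularity for the four-dimensional Navier-Stokes equations at the
first blow-up time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dong and Du proved that, for the incompressible Navier-Stokes
equations in four space dimensions, the singular set at the first
blow-up time has zero two-dimensional Hausdorff measure. We derive
this theorem from a single weighted energy inequality and Gronwall's
lemma. The proof uses no iteration and no compactness.
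\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Navier-Stokes system
\begin{equation}\label{NS}
u_t+u\cdot\nabla u-\Delta u+\nabla p=0,\qquad \Div u=0
\end{equation}
in $Q_T=\Omega\times(0,T)$, where $\Omega$ is either $\bR^4$ or a
smooth bounded domain in $\bR^4$. In the second case $u=0$ on
$\partial\Omega$. A solenoidal initial value in $L_2\cap L_4$ generates
a solution which is smooth up to a maximal time $T$ (see
\cite{Kato,Giga}). The question is how large the singular set at time
$T$ can be.

In three dimensions, following the work of Scheffer, Caffarelli, Kohn
and Nirenberg \cite{CKN} showed that the singular set of a suitable
weak solution has zero one-dimensional parabolic Hausdorff measure.
Their proof is an induction over scales. Later proofs use compactness
(Lin \cite{Lin}, Ladyzhenskaya and Seregin \cite{LS}, L.~Wang
\cite{LWang}) or De Giorgi's method (Vasseur \cite{Vasseur}).
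Albritton, Barker and Prange \cite{ABP} gave a concise proof of a
one-scale $L_4$ criterion by weak-strong uniqueness.

The four-dimensional problem was first studied by Scheffer
\cite{Scheffer}. Dong and Du \cite{DD} proved that the singular set at
the first blow-up time has zero two-dimensional Hausdorff measure. They
iterate estimates for five scale-invariant quantities in two stages
and finish with a rescaling argument and parabolic $L_p$ theory. The
result was extended to suitable weak solutions by Dong and Gu
\cite{DG}, using Campanato's approach, and by Y.~Wang and G.~Wu
\cite{WW}, using De Giorgi's method. B.~Wu \cite{Wu} constructed
partially regular weak solutions, to which the iteration of \cite{CKN}
applies. The usual route to all of these results has two parts. One
iteration shows that $u$ is bounded if $u$ and $p$ are small at one
scale. Another produces such a scale from the smallness of the scaled
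dissipation.

We give a proof of the theorem of Dong and Du in which both parts are
replaced by one differential inequality. Let $\rho$ be the parabolic
distance to a point $z_1$. We test the energy identity with a strict
supersolution of the backward heat equation which is comparable to
$\rho^{-3}$. Up to harmless terms, the weighted energy $Z$ satisfies
\begin{equation}\label{idea}
Z'+c\int\Big(\frac{|\nabla u|^2}{\rho^3}+\frac{|u|^2}{\rho^5}\Big)dx
\le NZ\int\frac{|\nabla u|^2}{\rho^2}\,dx .
\end{equation}
This inequality is linear in $Z$, so $u$ and $p$ need not be small at
any scale. Away from $z_1$ the integral on the right is controlled by
the scaled dissipation, and near $z_1$ it is controlled by the
left-hand side. Finally, $\rho^{-5}$ is the size of the gradient of the
Oseen kernel, so the time integral of the left-hand side bounds
$|u(z_1)|$. No decay estimate or bootstrap is needed. The other three
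theorems of \cite{DD} follow from the same estimate. We stay in the
setting of \cite{DD} and do not treat weak solutions.

\begin{remark}
Several ingredients are borrowed. Backward heat kernels as test
functions go back to Scheffer and are central in \cite{CKN,DD}.
Energy estimates with a singular weight, closed by a continuity
argument, are used in \cite[Theorem D]{CKN} and, for instance, in
\cite{DL,CM}. There the weight has the scale-invariant order, and
boundedness is deduced from the $\epsilon$-regularity theory of
\cite{CKN}. The Bernoulli pressure and the rotation form of the
nonlinearity enter the regularity criteria of Wolf \cite{Wolf} and of
Miao and Wang \cite{MW}. Proposition \ref{point} is a localized form of
Oseen's representation formula; compare O'Leary \cite{OLeary}. A
quantitative form of the three-dimensional dissipation criterion,
proved by iteration, is due to Lei and Ren \cite{LR}. What appears to
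be new is \eqref{idea} and its use in place of the iterations.
\end{remark}

Section \ref{Sec2} contains the theorems and the three steps of the
proof. The weighted inequality is proved in Section \ref{Sec3} and
converted into a pointwise bound in Section \ref{Sec4}. The theorems
are deduced in Section \ref{Sec5}.

Points of space-time are written $z=(x,t)$, and repeated indices are
summed. The letters $N$ and $c$ stand for positive absolute constants.
The value of $N$ may change from line to line.

\section{Setting and main results}\label{Sec2}

For $z_0=(x_0,t_0)$, let $B(x_0,r)$ be the open ball in $\bR^4$ and put
$$
Q(z_0,r)=B(x_0,r)\times(t_0-r^2,t_0),\qquad
E(r,z_0)=\frac1{r^2}\int_{Q(z_0,r)}|\nabla u|^2\,dz .
$$
We drop the center when it is the origin, and write $B=B(1)$, $Q=Q(1)$.
The system \eqref{NS} and the quantity $E$ are invariant under the
scaling
\begin{equation}\label{scaling}
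u\mapsto r\,u(x_0+rx,t_0+r^2t),\qquad p\mapsto r^2p(x_0+rx,t_0+r^2t).
\end{equation}

Let $(u,p)$ be the solution of \cite{Kato,Giga} on its maximal interval
$(0,T)$. We use the following standard facts from the local theory. The
functions $u$ and $\nabla p$ are smooth in $\bar\Omega\times(0,T)$, and
$u$ is bounded on $\Omega\times[\delta,T']$ for $0<\delta<T'<T$. The
energy identity holds. If $\Omega=\bR^4$, one may take
$p=\mathcal R_i\mathcal R_j(u_iu_j)$, where the $\mathcal R_i$ are the
Riesz transforms. A point $z_0$ is \emph{regular} if $u$ is bounded in
$Q(z_0,r)$ for some $r>0$, and \emph{singular} otherwise.

The following four theorems are due to Dong and Du \cite{DD}. The main
one is Theorem \ref{main}.

\begin{theorem}\label{thmE}
There is an absolute constant $\epsilon_0>0$ such that, if $T<\infty$,
$z_0\in\Omega\times\{T\}$ and
$\limsup_{r\downarrow0}E(r,z_0)\le\epsilon_0$, then $z_0$ is regular.
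\end{theorem}

\begin{theorem}\label{thmC}
There is an absolute constant $\epsilon_1>0$ such that, if
$Q(z_0,r)\subset Q_T$ and
$$
\frac1{r^3}\int_{Q(z_0,r)}\big(|u|^3+|p|^{3/2}\big)\,dz\le\epsilon_1,
$$
then $|u|\le N/r$ in $Q(z_0,r/N)$.
\end{theorem}

\begin{theorem}\label{main}
Let $\Omega$ be $\bR^4$ or a smooth bounded domain, and let $T<\infty$.
Then the set of singular points in $\Omega\times\{T\}$ has zero
two-dimensional Hausdorff measure.
\end{theorem}

\begin{theorem}\label{thmL}
If $\Omega=\bR^4$ and $T=\infty$, then $u$ is bounded in
$\bR^4\times(\delta,\infty)$ for every $\delta>0$.
\end{theorem}

\begin{remark}
In Theorem \ref{thmC} any function of time may be subtracted from $p$.
The version in \cite{DD} also assumes that a mixed norm of the pressure
is small, which we do not need. In Theorem \ref{thmL} one cannot take
$\delta=0$ unless the initial value is bounded.
\end{remark}

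We shall use the Sobolev embedding $W^1_2\subset L_4$ and the H\"older
inequalities
\begin{equation}\label{interp}
\|v\|_3\le\|v\|_2^{1/3}\|v\|_4^{2/3},\qquad
\|v\|_{12/5}\le\|v\|_2^{2/3}\|v\|_4^{1/3}.
\end{equation}
We also need the following case of the Stein-Weiss inequality for
fractional integrals \cite{SW}: if $0\le\beta<8/3$, then
\begin{equation}\label{SW}
\big\||x|^{-\beta}\big(|x|^{\beta-3}*f\big)\big\|_{L_{3/2}(\bR^4)}
\le N(\beta)\|f\|_{L_{12/11}(\bR^4)} .
\end{equation}

The next lemma is well known.

\begin{lemma}\label{global}
We have
$$
\sup_{0<t<T}\int_\Omega|u|^2\,dx+\int_{Q_T}\big(|\nabla u|^2+|u|^3\big)\,dz<\infty .
$$
If $\Omega=\bR^4$ or $T<\infty$, then $p$ can be normalized so that
$p\in L_{3/2}(\Omega\times(\delta,T))$ for every $\delta\in(0,T)$.
\end{lemma}

\begin{proof}
The Sobolev inequality and \eqref{interp} give
$$
\|u\|_3^3+\|u\cdot\nabla u\|_{12/11}^{3/2}\le N\|u\|_2\|\nabla u\|_2^2,
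$$
and the right-hand side is integrable in time by the energy identity.
This proves the first claim. If $\Omega=\bR^4$, then
$\|p\|_{3/2}\le N\|u\|_3^2$, since the Riesz transforms are bounded on
$L_{3/2}$.

If $\Omega$ is bounded, we use the linear theory of the Stokes system
\cite{GS}. For $1<q,s<\infty$, a force in $L_t^sL_x^q$, and a
solenoidal initial value in $W^2_q$ vanishing on $\partial\Omega$, the
Dirichlet problem on a finite time interval has a unique solution with
$u_t,\nabla^2u,\nabla p\in L_t^sL_x^q$. We apply this on $(\delta,T)$
with the force $-u\cdot\nabla u$, $s=3/2$ and $q=12/11$. By uniqueness
on $(\delta,T')$, $T'<T$, our pressure satisfies
$\nabla p\in L_t^{3/2}L_x^{12/11}$. It remains to give $p$ mean zero
and to use the embedding $W^1_{12/11}\subset L_{3/2}$.
\end{proof}

The rest of the argument is local. Until the end of Section \ref{Sec4},
$(u,p)$ is any solution of \eqref{NS} in $Q$ such that $u$ and
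$\nabla p$ are smooth in $Q$ and
$$
M:=\sup_{-1<t<0}\int_B|u|^2\,dx
+\int_Q\big(|\nabla u|^2+|u|^3+|p|^{3/2}\big)\,dz<\infty .
$$
Given $z_1=(x_1,t_1)\in Q(1/4)$, we define, for $x\in B$ and
$-1<t<t_1$,
$$
\rho=\big(|x-x_1|^2+t_1-t\big)^{1/2},
$$
$$
D(t)=\int_B\Big(\frac{|\nabla u|^2}{\rho^3}+\frac{|u|^2}{\rho^5}\Big)dx,
\qquad G(t)=\int_B\frac{|\nabla u|^2}{\rho^2}\,dx .
$$
Both $D$ and $G$ are integrable on $(-1,t)$ for each $t<t_1$.

The proof has three steps. The first is the integrated form of
\eqref{idea}.

\begin{prop}\label{weighted}
There is an absolute constant $N_1\ge1$ such that, for $-1<t<t_1$,
$$
\int_{-1}^tD\,ds\le\exp\Big[N_1\Big(1+M+\int_{-1}^tG\,ds\Big)\Big].
$$
\end{prop}

The second step shows that $D$ controls the velocity.

\begin{prop}\label{point}
We have $\displaystyle|u(z_1)|\le NM^{1/2}+N\int_{-1}^{t_1}D\,dt$.
\end{prop}

In the third step we combine the two into a criterion which implies
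all four theorems.

\begin{prop}\label{criterion}
Let $\kappa=1/(20N_1)$. If, for some $R\in(0,1/4]$,
\begin{equation}\label{hyp}
\Lambda:=1+M+\int_R^1E(r)\,\frac{dr}r\le\kappa\log\frac1R,
\end{equation}
then $|u|\le N/R$ in $Q(R)$.
\end{prop}

\section{Proof of Proposition \ref{weighted}}\label{Sec3}

In this section and the next, $\|\cdot\|_q$ is the norm of $L_q(B)$ at a
fixed time. Note that $\rho\le2$ and $|\nabla\rho|\le1$. Put
$$
H=|u|^2+2p,\qquad v=\rho^{-3/2}|u| .
$$
For smooth $\psi$ with compact support in $x$, multiplying \eqref{NS} by
$2u\psi$ gives
\begin{equation}\label{energy}
\frac d{dt}\int|u|^2\psi\,dx+2\int|\nabla u|^2\psi\,dx
=\int\big(|u|^2(\psi_t+\Delta\psi)+Hu\cdot\nabla\psi\big)\,dx .
\end{equation}
We first estimate $H$ and then choose $\psi$.

\begin{lemma}\label{head}
For almost every $t\in(-1,t_1)$,
$$
\|\rho^{-5/2}H\|_{L_{3/2}(B(3/4))}\le N\|v\|_{12/5}\,G^{1/2}+N\|H\|_1 .
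$$
\end{lemma}

\begin{proof}
Taking the divergence of \eqref{NS}, we find
$$
\Delta H=\Div F,\qquad F=\nabla|u|^2-2u\cdot\nabla u,\qquad
|F|\le4|u||\nabla u| .
$$
Fix $\zeta\in C_0^\infty(B)$ equal to one on $B(7/8)$. For
$x\in B(3/4)$ let $K(y)=-\zeta(y)/(4\pi^2|x-y|^2)$. Then
$|\Delta K-\delta_x|\le N$ and $|\nabla K(y)|\le N|x-y|^{-3}$. Testing
the equation for $H$ with $K$ yields
$$
|H(x)|\le N\int_B\frac{|F(y)|}{|x-y|^3}\,dy+N\|H\|_1 .
$$
Since $\rho(y)\le\rho(x)+|x-y|$ and $\rho(x)\ge|x-x_1|$, we have
$$
\frac{\rho(x)^{-5/2}}{|x-y|^3}\le N\Big(\frac1{|x-y|^3}
+\frac1{|x-x_1|^{5/2}|x-y|^{1/2}}\Big)\rho(y)^{-5/2}.
$$
We apply \eqref{SW} with $\beta=0$ and $\beta=5/2$, and note that
$\|\rho^{-5/2}\|_{3/2}\le N$ because $15/4<4$. This gives
$$
\|\rho^{-5/2}H\|_{L_{3/2}(B(3/4))}\le N\|\rho^{-5/2}F\|_{12/11}+N\|H\|_1 .
$$
Finally, $\rho^{-5/2}|F|\le4v\,\rho^{-1}|\nabla u|$, and H\"older's
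inequality completes the proof.
\end{proof}

{\bf The test function.} For $\sigma\ge0$ and $t<t_1$, let
$$
\lambda=t_1-t+\sigma,\qquad
\Gamma_\sigma=(4\pi\lambda)^{-2}e^{-|x-x_1|^2/(4\lambda)} .
$$
These heat kernels satisfy
$\Delta\Gamma_\sigma=-\partial_t\Gamma_\sigma=\partial_\sigma\Gamma_\sigma$
and
\begin{equation}\label{heat}
|\nabla^k\Gamma_\sigma|\le N(k)(\rho^2+\sigma)^{-2-k/2}.
\end{equation}
Define
$$
w=\int_0^\infty\big(2\sigma^{-1/2}-\lambda^{-1/2}\big)\Gamma_\sigma\,d\sigma,
\quad\text{so that}\quad
w_t+\Delta w=-\frac12\int_0^\infty\lambda^{-3/2}\Gamma_\sigma\,d\sigma .
$$
The factor in parentheses lies between $\sigma^{-1/2}$ and
$2\sigma^{-1/2}$. For $\rho^2\le\sigma\le2\rho^2$ we have
$\rho^2\le\lambda\le3\rho^2$ and $\Gamma_\sigma\ge N^{-1}\rho^{-4}$.
Using this range of $\sigma$ for the lower bounds and \eqref{heat} for
the upper bounds, we obtain
$$
N^{-1}\rho^{-3}\le w\le N\rho^{-3},\qquad|\nabla w|\le N\rho^{-4},\qquad
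w_t+\Delta w\le-N^{-1}\rho^{-5}.
$$

Fix $\chi\in C_0^\infty(B(3/4)\times(-1,1))$ with $0\le\chi\le1$ and
$\chi=1$ on $Q(1/2)$. Then $\chi=1$ wherever $\rho<1/4$. Hence
$\psi=\chi w\ge0$ satisfies, in $B\times(-1,t_1)$,
\begin{equation}\label{psi}
\rho^{-3}\le N(\psi+1),\qquad|\nabla\psi|\le N\rho^{-4},\qquad
\psi_t+\Delta\psi\le N-N^{-1}\rho^{-5}.
\end{equation}

{\bf Proof of Proposition \ref{weighted}.} Put
$$
Z(t)=1+M+\int_B|u|^2\psi\,dx,
$$
$$
g(t)=\int_B\big(|u|^2+|\nabla u|^2+|u|^3+|p|^{3/2}\big)\,dx .
$$
Then $Z=1+M$ near $t=-1$, and $\int_{-1}^0g\,dt\le M$. By
\eqref{energy} and \eqref{psi}, there is an absolute constant $c>0$
such that, for almost every $t$,
\begin{equation}\label{Z1}
Z'+2cD\le Ng+NJ,\qquad J:=\int_{B(3/4)}v\,\rho^{-5/2}|H|\,dx .
\end{equation}
From \eqref{psi}, the Sobolev inequality in $B$, and H\"older's
inequality, respectively,
$$
\|v\|_2^2\le NZ,\qquad
\|v\|_4^2\le N\big(\|\nabla v\|_2^2+\|v\|_2^2\big)\le ND,\qquad
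\|H\|_1\le Ng^{2/3}.
$$
Therefore Lemma \ref{head} and \eqref{interp} give
\begin{align*}
J&\le N\|v\|_3\big(\|v\|_{12/5}\,G^{1/2}+g^{2/3}\big)\\
&\le ND^{1/2}(ZG)^{1/2}+ND^{1/3}(Z^{1/4}g)^{2/3}.
\end{align*}
We insert this in \eqref{Z1} and use Young's inequality. Since
$Z\ge1$, the result is
$$
Z'+cD\le N(G+g)Z .
$$
Gronwall's lemma, applied to $Z+c\int_{-1}^tD\,ds$, now gives
$$
c\int_{-1}^tD\,ds\le(1+M)\exp\Big(NM+N\int_{-1}^tG\,ds\Big),
$$
which implies the proposition. \qed

\section{Proof of Propositions \ref{point} and \ref{criterion}}\label{Sec4}

{\bf Proof of Proposition \ref{point}.} Let
$\Phi=\int_0^\infty\Gamma_\sigma\,d\sigma$. Then
$$
\Phi_t+\Delta\Phi=0,\qquad-\Delta\Phi=\Gamma_0,\qquad
|\nabla^k\Phi|\le N(k)\rho^{-2-k}.
$$
For a constant unit vector $e$, the field
$$
\varphi=(\nabla\Div-\Delta)(\chi\Phi e)
$$
is solenoidal and compactly supported in $x$, and it vanishes near
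$t=-1$. Moreover, $|\nabla\varphi|\le N\rho^{-5}$. We also have
$|\varphi_t+\Delta\varphi|\le N$, since each term of
$\varphi_t+\Delta\varphi$ contains a derivative of $\chi$ and so
vanishes where $\rho<1/4$. When \eqref{NS} is tested with $\varphi$,
the pressure drops out:
\begin{align*}
\Big|\frac d{dt}\int u\cdot\varphi\,dx\Big|
&=\Big|\int\big(u\cdot(\varphi_t+\Delta\varphi)
+u_iu_j\partial_j\varphi_i\big)\,dx\Big|\\
&\le NM^{1/2}+ND(t).
\end{align*}
On the other hand, since $\Div u=0$,
$$
\int u\cdot\varphi\,dx=\int(u\cdot e)\chi\Gamma_0\,dx
-\int(u\cdot e)\big(2\nabla\chi\cdot\nabla\Phi+\Phi\Delta\chi\big)\,dx .
$$
The first integral on the right tends to $u(z_1)\cdot e$ as
$t\uparrow t_1$. The second is at most $NM^{1/2}$ in absolute value.
Integrating in time proves the proposition. \qed

\medskip
{\bf Proof of Proposition \ref{criterion}.} Fix $z_1\in Q(R)$ and put
$$
X(t)=R\int_{-1}^tD\,ds,\qquad m=\max\{|x|,|t|^{1/2},R\}.
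$$
We split the integral defining $G$ into two parts. Where $\rho<R$, we
have $\rho^{-2}\le R\rho^{-3}$. Where $\rho\ge R$, we have
$|x|\le\rho+R$ and $|t|\le\rho^2+R^2$, so that $m\le2\rho$. Since
$m^{-2}=2\int_m^\infty r^{-3}\,dr$, Fubini's theorem gives
$$
\int_Q\frac{|\nabla u|^2}{m^2}\,dz
=2\int_R^1E(r)\,\frac{dr}r+\int_Q|\nabla u|^2\,dz\le2\Lambda .
$$
Consequently,
$$
\int_{-1}^tG\,ds\le X(t)+8\Lambda .
$$
If $X(t)\le1$, then Proposition \ref{weighted} and \eqref{hyp} yield
$$
X(t)\le Re^{10N_1\Lambda}\le R^{1/2}\le\tfrac12 .
$$
As $X$ is continuous on $[-1,t_1)$ and $X(-1)=0$, it never reaches the
value $1$. Thus $\int_{-1}^{t_1}D\,dt\le1/R$. Since also
$M\le\log(1/R)$, Proposition \ref{point} gives $|u(z_1)|\le N/R$. \qed

\section{Proof of Theorems \ref{thmE}--\ref{thmL}}\label{Sec5}

{\bf Proof of Theorem \ref{thmE}.} Take $\epsilon_0=\kappa/4$. Choose
$r_0<T^{1/2}$ such that $B(x_0,r_0)\subset\Omega$ and
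$E(r,z_0)\le\kappa/2$ for $r\le r_0$. Rescale $Q(z_0,r_0)$ to $Q$ by
\eqref{scaling}. Then $M<\infty$ by Lemma \ref{global}, and
$$
\Lambda\le1+M+\frac\kappa2\log\frac1R .
$$
So \eqref{hyp} holds for small $R$, and $z_0$ is regular. \qed

\medskip
{\bf Proof of Theorem \ref{thmC}.} Rescale $Q(z_0,r)$ to $Q(2)$. In
\eqref{energy} take a cut-off function which equals one on $Q$ and
vanishes near the parabolic boundary of $Q(2)$. By H\"older's
inequality, $M\le N(\epsilon_1^{2/3}+\epsilon_1)$. Let $R=e^{-3/\kappa}$,
and choose $\epsilon_1$ so small that $M\le R^2$. Since $E(r)\le M/r^2$
for $r\le1$, we get $\Lambda\le3=\kappa\log(1/R)$. Now apply
Proposition \ref{criterion} and scale back. \qed

\medskip
{\bf Proof of Theorem \ref{main}.} Let $S\times\{T\}$ be the singular
set and let $0<\delta<T^{1/2}$. By Theorem \ref{thmE}, each $x\in S$ is
the center of a ball $B(x,r)\subset\Omega$ with $r<\delta$ and
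$E(r,(x,T))>\epsilon_0$. By Vitali's covering lemma, there is a
countable disjoint family $B(x_i,r_i)$ of such balls for which the
balls $B(x_i,5r_i)$ cover $S$. Then
$$
\sum_ir_i^2\le\frac1{\epsilon_0}\sum_i\int_{Q((x_i,T),r_i)}|\nabla u|^2\,dz
\le\frac1{\epsilon_0}\int_{T-\delta^2}^T\int_\Omega|\nabla u|^2\,dx\,dt .
$$
The right-hand side tends to zero with $\delta$, by Lemma
\ref{global}. Hence $S$ has zero two-dimensional Hausdorff measure.
\qed

\medskip
{\bf Proof of Theorem \ref{thmL}.} By Lemma \ref{global}, there is a
$T'>1$ such that the integral of $|u|^3+|p|^{3/2}$ over
$\bR^4\times(T'-1,\infty)$ is at most $\epsilon_1$. Theorem \ref{thmC}
with $r=1$ shows that $|u|\le N$ for $t\ge T'$. On
$\bR^4\times[\delta,T']$ the solution is bounded by the local theory.
\qed

\end{document}
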